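# Multi-Party Entanglement Signals at Finite Local Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the membrane description of reflected entropy in a family of local unitary circuits, keeping the local dimension $q$ fixed while regions and times grow without bound. The gates are perfect tensors dressed with random single-qudit unitaries. For $q$ above a constant we show that: (a) outside a narrow window around saturation, the reflected entropy is twice the cross-section of the membrane entanglement wedge, with relative error $O(1/\log q)$ uniformly in size, (b) this determines the residual information for any odd number of parties arranged as adjacent intervals and their exterior, and the five-party signal takes both signs, and (c) in the dual-unitary member of the family, the three-party signal falls from an extensive value to zero in a single time step. This discontinuity requires no large $N$ limit.

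## 1 Introduction

A thermalising system builds up entanglement among many regions at once, and the entropies of regions reveal only part of this structure. More can be learnt from the reflected entropy [1], whose excess over the mutual information signals three-party entanglement [2], and from related signals for more parties [3].

Balasubramanian, Jiang and Ross [4] computed these signals after a quench, using the membrane theory of entanglement [5] and its extension to reflected entropy [6]. They found signals that are transient, that reach their upper bounds, and that jump. The extension in [6] comes from holography, and [4] left open whether it describes other chaotic systems. The jumps were attributed there to the infinite $N$ limit.

Earlier, Kudler-Flam, Kusuki and Ryu [7] proposed a line-tension rule for reflected entropy in random circuits of large local dimension. More recent work has followed the three-party signal in free fermion and short interacting chains [8], and the multi-entropy in holographic quenches [9].

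The strongest rigorous result we know is due to Akers, Faulkner, Lin and Rath [10]. They proved that the reflected entropy of a random tensor network is twice the cross-section of its entanglement wedge. Their theorem sends the bond dimension to infinity on a fixed graph, has constants that depend on the graph, and excludes transitions of the wedge. Membrane theory concerns the opposite limit, where the local dimension is fixed and the network grows.

We work in this second limit. Our circuits are multi-unitary, a class whose ordinary membranes were studied in [11, 12]; randomly dressed perfect tensors also appear in [13]. From [10] we take two ideas: replacing the square root of a nearly flat density matrix by a multiple of the matrix, and centering tensors to select the wedge. The new step is to centre only the boundary of the wedge, and to control the interior with an error proportional to lengths rather than to the number of gates.

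Section 2 reviews the signals, and Section 3 introduces the circuits. Section 4 derives the membrane formula. Sections 5 and 6 apply it to three and more parties, and Section 7 treats the dual-unitary case. We end with a discussion in Section 8. Two estimates are proved in the appendices. Our findings are:

- *A microscopic membrane for reflected entropy:* the curves for $R_3$ and $R_5$ in [4] hold in non-holographic circuits with $v_E<v_B$, up to a relative error $O(1/\log q)$ that does not grow with size.
- *Any odd number of parties:* the signals follow from a one-dimensional minimisation. It shows that $R_5$ can be positive, which answers a sign question raised in [4].
- *A discontinuity at finite $q$:* in the dual-unitary circuit we determine $R_3$ through its jump, with an error independent of size for sufficiently unequal intervals.

## 2 Review of signals and membranes

For a region $X$ of a pure state, view $\sqrt{\rho_X}$ as a unit vector in $\mathcal H_X\otimes\mathcal H_{X^*}$. For $Y\subset X$, let $S(YY^*)$ be the entropy of this vector on $Y$ and its mirror copy. Taking $X=AB$ gives the reflected entropy $S_R(A:B)=S(AA^*)$ and the residual information, or Markov gap,
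$$R_3(A:B)=S_R(A:B)-I(A:B).\tag{2.1}$$
It vanishes for purely bipartite entanglement, and $0\le R_3\le 2\min\{S(A),S(B)\}$. For odd $n$ and $X=A_1\cdots A_{n-1}$, the signal of [3] is
$$R_n=\sum_Y(-1)^{|Y|+1}\Big[\tfrac12S(YY^*)-S(Y)\Big],\tag{2.2}$$
where $Y$ runs over unions of these parties and $|Y|$ counts them.

Membrane theory gives a spacetime curve of velocity $v$ the cost $s_{\rm th}\int\mathcal E(v)\,dt$. It predicts that $S(Y)$ equals $S_{\rm mem}(Y)$, the least cost of curves that separate $Y$ from its complement and may end on the initial slice. For an interval of length $L$ these are two vertical lines until $2v_Et=L$, where $v_E=\mathcal E(0)$. After this saturation time they form a cone of slope $v_B$.

The wedge of $X$ is the spacetime region on the $X$ side of these curves. The cross-section $E_W(Y)$ is the least cost of separating $Y$ from $X\setminus Y$ within the wedge, with curves also allowed to end on its boundary. If $X$ is a saturated interval one sets $E_W=0$ [4]. The proposal of [6] is $S(YY^*)=2E_W(Y)$.

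## 3 Circuits with a membrane description

### 3.1 The model

Fix an integer $w\ge0$ and put $k=w+2$. The chain has one *mobile* qudit at each half-integer and a *bundle* of $w$ stationary qudits at each integer, all of dimension $q$. Initially the bundles are in a product state, and the mobile qudits at $x\pm\frac12$ form a Bell pair for each even $x$.

At step $s=1,\dots,t$, a gate acts at each $x\equiv s \pmod 2$ on the bundle at $x$ and the two neighbouring mobile qudits. Every input of every gate is first rotated by an independent Haar random element of $U(q)$, and $\mathbb E$ denotes the average over these rotations.

The gates are arbitrary perfect tensors. This means that the normalised state $|T\rangle$ on the $2k$ legs of a gate is maximally mixed on any $k$ legs. Reed–Solomon codes provide such gates for every prime power $q\ge2k$ [14].

Site $x$ consists of the bundle at $x$, together with the two mobile qudits of the gate at $x$ if one acts there in the last step. Regions are unions of sites. The chain is long enough that its ends are far outside the past light cones of all endpoints of regions.

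Column $x$ of the network contains the gates at $x$ and the initial vertices there, which we place at step $0$. Neighbouring columns are joined by $t$ wires, with wire $r$ running from step $r-1$ to step $r$. A gate at step $h<t$ thus has wires $h$ and $h+1$ on each side, and a bundle above and below.

The network is planar, and its wires lie along three families of straight lines. Counting these lines, the least number of wires crossed by a path of displacement $(\Delta x,\Delta t)$ is
$$w|\Delta x|+\max(|\Delta x|,|\Delta t|)+O(1).\tag{3.1}$$
Giving each wire the cost $\log q$ defines a membrane theory with
$$s_{\rm th}=(1+w)\log q,\qquad \mathcal E(v)=\frac{w|v|+\max(1,|v|)}{1+w},\qquad v_E=\frac1{1+w},\qquad v_B=1.\tag{3.2}$$

Below, $C$ denotes constants that depend only on $w$ and the number of endpoints of the regions. They never depend on $q$, the lengths or the time.

**Theorem 1.** *Let $w\ge1$, let $q\ge q_0(w)$, and let $t\ge4$ be even. Every union of intervals $Y$ satisfies*
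$$\mathbb E\,|S(Y)-S_{\rm mem}(Y)|\le C(t+\log q).\tag{3.3}$$
*Let $X$ be a half-line, an interval of $L\ge4$ sites, or the complement of such an interval with odd end sites. Put $\Lambda=t+L$, with $L=0$ for a half-line. Unless $X$ is a half-line, assume*
$$|2t-(1+w)L|\ge C\,(\log\Lambda+\Lambda/q^2).\tag{3.4}$$
*Then every union of intervals $Y\subset X$ satisfies*
$$\mathbb E\,|S(YY^*)-2E_W(Y)|\le C(\Lambda+\log q).\tag{3.5}$$

When all lengths and times are comparable, $E_W$ is of order $\Lambda\log q$ if it is non-zero. As $\Lambda\to\infty$ at fixed $q$, the relative error is therefore $O(1/\log q)$, and the excluded window has relative width $O(q^{-2})$. The parity conditions only fix the placement of endpoints to within one site.

### 3.2 Occupation patterns

As in the study of operator spreading [15], expand every wire of the density matrix network in generalised Pauli operators. Call a wire *empty* if it carries the identity and *occupied* otherwise. A bundle is empty if all its wires are. An assignment of these labels to all wires is a *pattern*. We use three properties.

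**(P1)** A gate has either all legs empty or at most $k-1$ empty legs. This follows from perfectness. We call the gate empty or occupied accordingly. A Bell pair has both legs empty or neither.

**(P2)** By Schur orthogonality, different patterns are orthogonal on average. A mean squared Hilbert–Schmidt norm is thus a sum of non-negative weights. Each vertex contributes the sum of $|\langle P\rangle|^2$ over Pauli strings $P$ with its pattern, and each occupied internal wire contributes $(q^2-1)^{-1}$. Any $k$ legs of a gate may serve as its inputs, because the gate is unitary from them to the others. With the wire factors assigned to those inputs, the gate weights are transition probabilities.

**(P3)** Given a non-empty input pattern, $r$ specified outputs are all empty with probability at most $c\,q^{-2r}$, where $c=(1-q^{-2})^{-k}$.

To prove (P3), note that the strings supported within a set $Z$ of legs have total weight $q^{|Z|}\operatorname{Tr}\rho_Z^2=\max(1,q^{2|Z|-2k})$. Let $Z$ consist of the $s$ occupied inputs and the other $k-r$ outputs. Non-empty patterns then weigh at most $q^{2(s-r)}$, and we divide by $(q^2-1)^s$.

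Suppose the outputs of a column and the wires on one side of it are empty. Applying (P1) from the top down shows that the whole column is empty. We call this argument a *sweep*.

If all outputs of a half-line are empty, its distant columns are empty by unitarity, and repeated sweeps show that its $t$ boundary wires are empty. The network of a half-line is therefore proportional to an isometry from these wires to its outputs. In particular, its density matrix is exactly flat, with rank $q^t$.

## 4 Calculating reflected entropy at fixed $q$

### 4.1 Removing the square root

Let $\gamma$ be the set of wires bounding the wedge of $X$, and put $D=q^{|\gamma|}$. Let $\sigma$ be the state prepared by the wedge when the incoming wires of $\gamma$ are maximally mixed and the outgoing ones are traced out. There are four cases.

1. $X$ is a half-line or an unsaturated interval. Then $\gamma$ is vertical, and $\sigma=\rho_X$ by the isometry property.
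2. $X$ is the complement of a saturated interval. The gates whose future lies inside the interval form a triangle and cancel by unitarity. The cut $\gamma$ consists of the wires entering this triangle and the two end bundles of the interval. Again $\sigma=\rho_X$.
3. $X$ is the complement of an unsaturated interval. Then $\sigma$ is the product of the two half-line states.
4. $X$ is a saturated interval. The wedge contains no gates, and $\sigma=\mathbb 1/D$.

In every case $\operatorname{rank}\rho_X\le D$. In the last two, $D\sigma$ is a projector of rank $D$ whose range contains that of $\rho_X$.

Put $\delta=D\operatorname{Tr}\rho_X^2-1\ge0$. It vanishes for a half-line, and Appendix A shows that otherwise
$$\mathbb E\,\delta\le\Lambda^2c^{\Lambda}\,q^{\,C-|2t-(1+w)L|}.\tag{4.1}$$
Since $\log c\le 2k/q^2$, condition (3.4) gives $\mathbb E\,\delta\le1/q$. The same holds after adding or removing one site.

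Write the $D$ largest eigenvalues of $\rho_X$ as $x_i/D$. Both $(\sqrt x-x)^2$ and $(\sqrt x-1)^2$ are at most $(x-1)^2$, and $D^{-1}\sum_i(x_i-1)^2=\delta$. Hence, as in [10],
$$\big\|\sqrt{\rho_X}-\sqrt D\,\sigma\big\|_2^2\le\delta.\tag{4.2}$$
In case 4 only an upper bound on the entropy is needed, so the next two subsections concern cases 1–3.

### 4.2 Centering the boundary

A gate of the wedge is a *boundary gate* if it has a leg in $\gamma$, and an *interior gate* otherwise. There are at most $\Lambda$ boundary gates. Let $\hat\sigma$ be the part of $\sigma$ in which all of them are occupied. Equivalently, replace $|T\rangle\langle T|$ at each boundary gate by
$$\hat T=|T\rangle\langle T|-q^{-2k}\mathbb 1 .$$
Although this imposes many conditions, perfectness ties them together, and little norm is lost:
$$D\,\mathbb E\|\sigma-\hat\sigma\|_2^2\le4/q.\tag{4.3}$$
By (P2) it suffices to bound the loss from each of the at most two sides by $2/q$. We use the standard fact that adding or removing a qudit changes a purity by at most a factor $q$.

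Consider first a vertical side. Each gate of the boundary column before the last step has two empty legs in $\gamma$. By (P1), if it is occupied then so are both its bundles. So either the initial bundle and all gates of the column are occupied, or the column is empty before the last step.

Let $X'$ be $X$ without this end site. If the site is odd, the second alternative sums to $\sigma_{X'}\otimes q^{-w}\mathbb 1$, where $\sigma_{X'}$ is the wedge state of $X'$. If it is even, undoing its last gate gives $w+1$ maximally mixed qudits times an extension of $\sigma_{X'}$ by one qudit. Either way the squared norm is at most $q^{-w}\operatorname{Tr}\sigma_{X'}^2$, whose mean is at most $2/(qD)$.

Now consider the left side of the triangle under an interval $I=[1,L]$ with $L$ odd. Its boundary gates lie at $(1+j,\,t-1-j)$ for $0\le j\le (L-1)/2$. All but the lowest have $k-1$ legs in $\gamma$, so by (P1) their other legs are occupied together or empty together. Consecutive gates share a wire. These gates are therefore all occupied exactly when the wire $e$ leaving the highest one is occupied.

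The wire $e$ enters the last gate at site $0$. Undoing that gate, the patterns with $e$ empty sum to $\rho_{X\setminus e}\otimes \mathbb 1/q$. As the full state is pure, the squared norm is
$$q^{-1}\operatorname{Tr}\rho_{I\cup e}^2\le q^{k-2}\operatorname{Tr}\rho_{[0,L]}^2 ,$$
whose mean is at most $2/(q^2D)$. This proves (4.3).

### 4.3 Four replicas

Put $O=\sqrt D\,\hat\sigma$, and let $\omega$ be the reduced operator of the vector $|O\rangle$ on $YY^*$. With $\bar Y=X\setminus Y$,
$$\operatorname{Tr}\omega^2=D^2\operatorname{Tr}\big[\hat\sigma^{\otimes4}\,(g_Y\otimes g_{\bar Y})\big],\qquad g_Y=(12)(34),\quad g_{\bar Y}=(14)(23).\tag{4.4}$$
Delete the boundary gates and initial vertices from the wedge, and let $E$ be the least number of wires separating $Y$ from $\bar Y$ in what remains. Vertical cuts show that $E\le Ct$. We claim
$$\mathbb E\operatorname{Tr}\omega^2\le e^{C\Lambda}q^{4-2E}.\tag{4.5}$$

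We evolve the permutations backwards one gate at a time, as in [16]. Wires of $\gamma$ carry the identity permutation. If all outputs of an interior gate carry the same permutation, it passes to the inputs with weight exactly one. Call every other gate *active*.

At an active gate we average the input rotations. For $q\ge4$, the Weingarten formula [17] states
$$\mathbb E\,u^{\dagger\otimes4}Mu^{\otimes4}=\sum_{\pi,\pi'\in S_4}{\rm Wg}(\pi^{-1}\pi')\operatorname{Tr}(M\pi'^{-1})\,\pi,\qquad |{\rm Wg}(\pi)|\le Cq^{-4-|\pi|},$$
where $|\pi|$ is the least number of transpositions with product $\pi$. Each input outside $\gamma$ thus receives $\pi'$ at the gate and $\pi$ at its other end, with a factor of size at most $Cq^{-|\pi^{-1}\pi'|}$. The gate contributes
$$z=\langle T|^{\otimes4}\Big(\bigotimes_{\text{legs }e}\pi_e\Big)|T\rangle^{\otimes4},$$
with $\hat T$ in place of $|T\rangle\langle T|$ at a boundary gate. We call a complete set of these choices a *history*.

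To bound $z$, choose any $g\in S_4$ and let $S_i$ be the set of legs with $\pi_e(i)=g(i)$. Pair ket $i$ with bra $g(i)$, and contract the legs in $S_i$ first. The remaining contractions join distinct tensors, so the Cauchy–Schwarz inequality gives
$$|z|\le\prod_{i=1}^4\big\|\operatorname{Tr}_{S_i}|T\rangle\langle T|\big\|_2=\prod_{i=1}^4q^{-\frac12\min(|S_i|,\,2k-|S_i|)}.\tag{4.6}$$
The same argument bounds each initial vertex by one.

At a boundary gate, take $g$ to be the identity. We have $\|\operatorname{Tr}_S\hat T\|_2^2\le q^{-|S|}$ for every $S$, since this partial trace vanishes once $|S|\ge k$. Every $S_i$ contains the legs in $\gamma$, so each such leg supplies $q^{-2}$. All but at most two wires of $\gamma$ end on boundary gates. These factors therefore cancel the $D^2$ in (4.4), up to $q^4$.

For a given history, let $q^{-H}$ be the product of $|z|$ over interior gates and of $q^{-|\pi^{-1}\pi'|}$ over wires. Let $N_a$ count the active interior gates. Then
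$$H\ge N_a,\qquad H\ge2E.\tag{4.7}$$

For the first inequality, an active interior gate has two outputs with different permutations. Choose $g$ to be one of them. At least two of the sets $S_i$ are then non-empty and proper, so $|z|\le1/q$.

For the second, choose $g=g_Y$, and let $\chi_i(\pi)$ indicate whether $\pi(i)=g_Y(i)$. Each $\chi_i$ is $1$ on $Y$ and $0$ on $\bar Y$. Label every interior gate by the majority value of $\chi_i$ on its legs. The wires whose ends have different labels form a cut. Each such wire either is a minority leg of a gate or has $\chi_i(\pi)\ne\chi_i(\pi')$. Hence
$$E\le\sum_{\text{interior gates}}\min(|S_i|,2k-|S_i|)+\sum_{\text{wires}}|\chi_i(\pi)-\chi_i(\pi')|.$$
Sum over $i$. A transposition moves two points, so $\sum_i|\chi_i(\pi)-\chi_i(\pi')|\le2|\pi^{-1}\pi'|$. With (4.6), this gives $4E\le2H$.

It remains to sum over histories. Each active gate offers at most $24^{2k}$ choices and carries a constant factor $C^k$. Put $K=24^{2k}C^k$, and for $q\ge K$ define $\eta\le1$ by $q^\eta=K$. By (4.7),
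$$q^{-H}\le q^{-2(1-\eta)E}\,K^{-N_a}.$$
The histories form a tree. With the factor $K^{-1}$ included, the branches at an active interior gate have total weight at most one. Those at a boundary gate have total weight at most $K$. The sum is therefore at most $K^{\Lambda+2E}q^{4-2E}$, which proves (4.5).

### 4.4 From purity to entropy

Let $p_1\ge p_2\ge\cdots$ be the eigenvalues of $\rho_{YY^*}$, and put $P_r=\sum_{i\le r}p_i$. Projecting onto the first $r$ eigenvectors gives
$$P_r\le2\sqrt{r\operatorname{Tr}\omega^2}+2\|\sqrt{\rho_X}-O\|_2^2 .$$
Take $r=\lfloor r_0\rfloor$ with $r_0=e^{-C\Lambda}q^{2E-6}$. Equations (4.2), (4.3) and (4.5) give $\mathbb EP_r\le22/q$. Since $p_i\le1/i$, we also have $S(YY^*)\ge(1-P_r)\log r_0$. Thus
$$\mathbb E\,S(YY^*)\ge2E\log q-C(\Lambda+\log q).\tag{4.8}$$

For the upper bound, let $E'$ be the minimal cut between $Y$ and $\bar Y$ in the whole wedge. Cutting the ket and bra networks shows that $|\sigma\rangle$ has Schmidt rank at most $q^{2E'}$. By (4.2), the eigenvalues $p_i$ with $i>q^{2E'}$ sum to at most $\delta$. Moreover, $\operatorname{rank}\rho_{YY^*}\le(\operatorname{rank}\rho_Y)^2\le q^{Ct}$. In every realisation, therefore,
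$$S(YY^*)\le2E'\log q+Ct\,\delta\log q+\log2.\tag{4.9}$$

By planarity, a minimal cut consists of a bounded number of paths, which end at endpoints of $Y$, on $\gamma$ or on the initial slice. Deleting a boundary layer moves each end by $O(1)$. Equation (3.1) then shows that $E$ and $E'$ both equal $E_W(Y)/\log q+O(1)$. Combining (4.8) and (4.9) proves (3.5). In case 4, (4.9) with $E'=0$ suffices.

For (3.3), run the argument of Section 4.3 with two replicas on the whole network, with no boundary gates. It gives $\mathbb E\operatorname{Tr}\rho_Y^2\le K^Eq^{-E}$, and hence $\mathbb E S(Y)\ge E\log q-Ct$ by Jensen's inequality. The rank bound from a minimal cut supplies the upper bound. This completes the proof of Theorem 1.

## 5 Dynamics of $R_3$

Put $\tau=v_Et$, which is the time variable of [4], and measure entropies in units of $s_{\rm th}$. A curve from the final slice to the initial slice costs at least $\tau$. A curve covering a horizontal distance $\ell$ costs at least $\ell$. Both bounds are attained. The formulae in this section and the next hold with the errors and excluded windows of Theorem 1.

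### 5.1 One finite region

Take $A=(-\infty,0)$, $B=(0,\ell)$ and $C=(\ell,\infty)$. The cross-section of the $AB$ wedge runs either down to the initial slice or across $B$, so
$$R_3(A:B)=2\min(\tau,\ell)-\min(2\tau,\ell).\tag{5.1}$$
The $AC$ wedge is disconnected until $2\tau=\ell$. Afterwards its cross-section hangs from the tip of the cone and costs $\tau-v_E\ell/2$. Hence
$$R_3(A:C)=\begin{cases}0,&2\tau<\ell,\\ (1-v_E)\,\ell,&2\tau>\ell.\end{cases}\tag{5.2}$$

### 5.2 Two finite regions

Take adjacent intervals with $\ell_A\ge\ell_B$, and let $C$ be their exterior. For $2\tau<\ell_A+\ell_B$,
$$R_3(A:B)=2\min(\tau,\ell_B)+2\tau-\min(2\tau,\ell_A)-\min(2\tau,\ell_B),\tag{5.3}$$
and afterwards the signal vanishes. As saturation approaches, (5.3) reaches the bound $2S(B)=2\ell_B$. Tracing out $B$ instead gives $S_R(A:C)=2\tau$ for $2\tau<\ell_B$, and $S_R(A:C)=\min(4\tau-v_E\ell_B,\,2\ell_A)$ later.

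These are the predictions of [4], with $v_E/v_B=1/(1+w)$. In the circuit, the rise in (5.2) and the drop after (5.3) take place within the window excluded by (3.4).

## 6 Signals for more parties

Let $X$ consist of $m=n-1$ adjacent intervals of lengths $\ell_1,\dots,\ell_m$. Encode $Y$ by $y\in\{0,1\}^m$. In a minimal configuration, each endpoint of $Y$ either drops vertically or is joined horizontally to another endpoint or to the wedge boundary. Record in $u\in\{0,1\}^m$ which side of the curves lies below each interval on the initial slice. The cost is
$$F(y,u)=\sum_{j=1}^m\ell_j|u_j-y_j|+\tau\sum_{j=1}^{m-1}|u_{j+1}-u_j|.$$
For $S(Y)$ the wedge boundary is unavailable, which adds $\tau(u_1+u_m)$. For $2\tau<\sum_j\ell_j$ we obtain
$$R_n=\sum_y(-1)^{|y|+1}\Big[\min_uF(y,u)-\min_u\big(F(y,u)+\tau u_1+\tau u_m\big)\Big].\tag{6.1}$$
At later times $R_n=0$.

For four equal intervals $R_5\le0$, and [4] asked about its sign for other sizes. Take lengths $(2\ell,\ell,\ell,\ell_D)$ with $4\ell<\tau<\ell_D/2$.

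The first minimum in (6.1) is attained by setting every $u_j=y_4$. It is a sum of terms involving two parties each, so its alternating sum vanishes. For $y_4=0$ the second minimum is $\sum_j\ell_jy_j$, which also drops out.

For $y_4=1$ the optimal $u$ is one of $0001$, $0011$, $0111$ and $1111$. The second minimum then exceeds $2\tau$ by the following amounts.

| $y_1y_2y_3$ | 000 | 100 | 010 | 001 | 110 | 101 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| excess | $0$ | $2\ell$ | $\ell$ | $0$ | $\ell$ | $\ell$ | $0$ | $0$ |

Substituting gives $R_5=+\ell$. This arithmetic uses only $s_{\rm th}$ and $v_E$, so $R_5$ has no definite sign in the membrane theory of [4]. By Theorem 1, both signs occur in our circuits at large fixed $q$.

## 7 Generalised membrane in a dual-unitary circuit

For $w=0$ the circuit is a dual-unitary brickwork, and $v_E=v_B$. Let $A$ and $B$ be adjacent, consisting of the outputs of $b$ and $a\le b$ gates of the last step. Their lengths are $\ell_A=2b$ and $\ell_B=2a$.

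**Theorem 2.** *Let $w=0$ and $q\ge q_0$. In every realisation, $R_3(A:B)=0$ for $t\le b$ and for $t\ge a+b$. Between these times,*
$$\mathbb E\,\big|R_3(A:B)-(2t-\ell_A-p\,\ell_B)\log q\big|\le C\log q+\Delta,\qquad p=q^{2t-\ell_A-\ell_B}.\tag{7.1}$$
*Here $\Delta=\max\{0,\ b\log\kappa-2(b-a)\log q\}$, and $C$ and $\kappa>1$ are absolute constants.*

The term $\Delta$ vanishes once $\ell_B/\ell_A\le1-\log\kappa/(2\log q)$, and the error is then independent of size. Without the term $p\,\ell_B$, (7.1) is the curve obtained in [4] from the generalised membrane of two-dimensional CFT. The extra term resolves the jump. One step before saturation the signal is $(1-q^{-2})\ell_B\log q+O(\log q)$, and at saturation it is zero.

### 7.1 Reduction to a grid

Now (P1) says that a gate with two empty legs is empty. Working inwards from the vertical cuts shows that all gates outside the triangle under $AB$ are empty. This recovers the known form [18]
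$$\rho_{AB}=V\big[(\mathbb 1/q)^{\otimes t}\otimes\Phi^{\otimes\nu}\otimes(\mathbb 1/q)^{\otimes t}\big]V^\dagger,\qquad\nu=a+b-t>0,\tag{7.2}$$
where $V$ is unitary and $\Phi$ is the Bell projector. For $t\ge a+b$ the state is maximally mixed, so $R_3=0$. The same reasoning for $A$ and $B$ gives $I(A:B)=2\min(t,a)\log q$ for $t\le b$, and $I(A:B)=2\nu\log q$ for $b<t<a+b$.

The square root of (7.2) is explicit. The vector $|\sqrt{\rho_{AB}}\rangle$ is prepared by the gates $U\otimes\bar U$, which are perfect gates on doubled qudits of dimension $q^2$. The inputs are $\nu$ maximally entangled pairs at the bottom and the *vacuum* $|\mathbb 1\rangle/\sqrt q$ on both sides.

Undo the gates whose future lies inside $A$ or inside $B$. There remains a grid in which right-moving lines $i=1,\dots,a$ cross left-moving lines $j=1,\dots,b$. Each line meets the others in increasing order. Lines with $i+j=\nu+1$ start from a common pair, and lines with label above $\nu$ start in the vacuum. If the partner of a line falls outside the grid, that line is absent. Then $S_R$ is the entropy of the right-movers after the left-movers are discarded.

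Once their partners are discarded, the first $m\le\min(a,\nu)$ right-movers that are present are maximally mixed. To see this, trace out everything else, so that the left-movers leaving line $m$ are empty. Line $m$ starts empty because its partner is empty, and (P1) then empties all its gates. Repeat for line $m-1$, and so on.

For $t\le b$ we have $\nu\ge a$, so this applies to all $\min(t,a)$ right-movers present. Thus $S_R=I$. A similar early-time identity is known for the negativity [19].

### 7.2 Approach to the jump

Now let $b<t<a+b$, so that $1\le\nu<a$. By the mirror image of the last argument, the first $\nu$ left-movers are maximally mixed. After they have passed, the right-movers therefore have purity $q^{-2\nu}$.

Each of the remaining $b-\nu$ left-movers enters in the vacuum, crosses the lines and is discarded. This defines a random channel $\mathcal N$, a transfer matrix of the kind used for operator entanglement in [20].

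Let $\Pi_i$ project onto states whose first non-vacuum line is $i$. A gate preserves two vacuum inputs. If just one input is the vacuum, (P1) says that neither output is. So the Kraus operators of $\mathcal N$ commute with each $\Pi_i$.

The first $\nu$ lines are maximally mixed, so these sectors have weights
$$p_i=(1-q^{-2})\,q^{-2(i-1)},\qquad i\le\nu .$$
They sum to $1-q^{-2\nu}$. The remaining weight has all lines in the vacuum, since by (7.2) the squared overlap of $|\sqrt{\rho_{AB}}\rangle$ with the full vacuum is $q^{-2\nu}=p$.

Let $\varrho_i$ be the normalised final state in sector $i$. A local measurement cannot increase mean entanglement, and dephasing cannot decrease entropy. Hence
$$\sum_ip_iS(\varrho_i)\le S_R\le\sum_ip_iS(\varrho_i)+C\le2a(1-p)\log q+C.\tag{7.3}$$

Within sector $i$, decompose the state according to the last line on which it acts non-trivially. These components are orthogonal. By unitarity and dual unitarity, $\mathcal N$ preserves the decomposition. The component acting only on line $i$ has squared norm at most $p_i^2q^{-2(a-i)}$.

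Every other component $Z$ is non-vacuum on its first line and traceless on a later, last line. Appendix B shows that such operators obey
$$\mathbb E\|\mathcal N(Z)\|_2^2\le\kappa q^{-2}\|Z\|_2^2.\tag{7.4}$$
The steps are independent, so the final mean squared norms of these components sum to at most $q^{-2\nu}(\kappa/q^2)^{b-\nu}\le\kappa^bq^{-2b}$. Using $p_i\ge q^{-2i}$,
$$\mathbb E\operatorname{Tr}\varrho_i^2\le q^{-2(a-i)}+q^{4i}\kappa^bq^{-2b}\le2e^{\Delta}q^{4i-2a}.$$
Thus $\mathbb E S(\varrho_i)\ge(2a-4i)\log q-\Delta-\log2$. Since $\sum_i ip_i\le2$, (7.3) determines $S_R$ to the stated accuracy. Subtracting $I=2\nu\log q$ proves Theorem 2.

## 8 Discussion

We have obtained the membrane formula for reflected entropy from a local unitary evolution, without holography or analytic continuation in a replica index. For these circuits, the limits of large local dimension and large size commute at leading order.

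Theorem 2 also identifies what changes at the jump. The quantity
$$p=(\operatorname{Tr}\sqrt{\rho_{AB}})^2/\dim\mathcal H_{AB}$$
is the fidelity of $\rho_{AB}$ with equilibrium, and the reflected entropy is $1-p$ times its plateau value. A similar weighting of two branches occurs for a single random tensor [21]. Here $p$ rises from nearly zero to one in a number of steps independent of size. The hydrodynamic limit alone thus produces a discontinuity.

The ordinary membrane does not by itself imply these results. Take $q$ prime and Reed–Solomon gates, and replace the Haar rotations by random Clifford rotations. Second moments are unchanged, so (3.3) still holds. The state is now a stabiliser state, locally equivalent to Bell pairs, GHZ states and product states [22], so $R_3$ vanishes at all times. This agrees with the Clifford numerics of [7].

Our results have limits. The threshold $q_0$ is large and we have not optimised it. For $w\ge1$ we confine the jump to a window of relative width $O(q^{-2})$, but do not prove that it is sharp. We have not treated the signal $Q_4$ of [3], which needs a second purification. Circuits of fully Haar random gates at fixed $q$ also remain open, because our argument relies on a nearly flat entanglement spectrum.

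## A Purity of an interval

We prove (4.1) for $w\ge1$. Label the columns $1,\dots,L$. The interval contains $N_I$ qudits, with $|N_I-(1+w)L|\le1$, and $D=q^{\min(2t,N_I)}$.

**Before saturation.** Suppose $2t\le N_I$. The two outer half-lines are isometries, so the interval has the spectrum of the state that its strip prepares on the $2t$ cut wires. Hence $\mathbb E\delta$ is the total weight of non-empty patterns in the strip whose outputs are empty.

Read the strip from left to right, taking the left wires and lower bundle of each gate as inputs. Each occupied wire of the left cut weighs $q^2-1$. The patterns of each initial bundle weigh $q^w$ in total, and a Bell pair transmits its pattern unchanged.

By the sweep argument, every cut between columns contains an occupied wire. Let $g_x$ be the highest one on the right of column $x$. Suppose wire $g_{x-1}$ meets column $x$ in a vertex at step $h$. Sweeping down from the top shows that the gates and the bundle above this vertex are empty. By (P1), at most one of its mobile legs is empty. There are three possibilities:

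- a descent, with $g_{x-1}=h+1$ and $g_x=h$;
- a turn, with $g_{x-1}=g_x=h+1$, which includes the case of a Bell pair;
- an ascent, with $g_{x-1}=h$ and $g_x=h+1$.

After a turn or an ascent, wire $h+1$ enters the next column as a lower leg, so an ascent follows. The sequence therefore has $d$ descents, at most one turn, and then ascents. It is fixed by $g_0$ and $d$.

By (P3), an ascent contributes at most $q^w\cdot cq^{-2w}$, and a descent a further $q^{-2}$. The turn contributes at most $q^w$, and the left cut at most $q^{2g_0}$. Since $g_L\ge g_0-2d+L-1$ and $g_0,g_L\le t$, we have $2g_0-2d\le2t-L+1$. Summing over $g_0$ and $d$,
$$\mathbb E\delta\le t(L+1)\,c^L\,q^{2w+1}\,q^{2t-(1+w)L}.$$

**After saturation.** Suppose $2t>N_I$, which implies $t\ge L$. Now $\mathbb E\delta$ is the weight of non-empty patterns whose cut wires are empty. Read these forwards in time.

Suppose the wires numbered at most $t-x+1$ on the left of column $x$ are empty, as holds for $x=1$. Then its Bell pair, if present, is empty. By (P1), its gates up to step $t-x$ are all occupied if its initial bundle is occupied, and all empty otherwise. In the latter case the supposition holds for column $x+1$.

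A non-empty pattern therefore has an occupied initial bundle. Let $i$ and $j$ be the first and last columns with one. Column $i$ has at least $(t-i-1)/2$ occupied gates whose left output is empty. Likewise, column $j$ has at least $(t-L+j-2)/2$ whose right output is empty. By (P3), these events have probability at most $c^tq^{L+3-2t-(j-i)}$, including when $i=j$.

The initial pattern is supported on at most $w(j-i+1)+(j-i)$ qudits in a pure state. Its total weight is at most $q$ to that power. Summing over $i$ and $j$,
$$\mathbb E\delta\le L^2c^t\,q^{3}\,q^{(1+w)L-2t}.$$
These two estimates give (4.1).

## B Contraction along a light ray

We prove (7.4). Take $\|Z\|_2=1$, and call the passing left-mover the *probe*.

An operator on a doubled qudit is a vector in $(\mathbb C^q)^{\otimes4}$. Factors 1, 2 form the ket and factors 3, 4 the bra, and rotations act as $u\otimes\bar u\otimes\bar u\otimes u$. Let $\alpha$ be the product of normalised singlets on $(12)$ and $(34)$, and $\beta$ the product on $(13)$ and $(24)$. Then $\langle\alpha|\beta\rangle=1/q$.

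The probe enters in $\alpha$, and tracing it out applies $q\langle\beta|$. So $\|\mathcal N(Z)\|_2^2$ is $q^2$ times the probability that the probe leaves in $\beta$. We show that this probability has mean at most $Cq^{-4}$.

Let $\xi$ be the unit vector just before the last gate and its rotations. For each of the four pairs above, the mean probability that the probe has a singlet on that pair in $\xi$ is at most $cq^{-2}$. There are two cases.

- On $(13)$ or $(24)$, the probe starts maximally mixed and uncorrelated with the lines. A perfect gate with one such input has a maximally mixed output, uncorrelated with the lines not yet met. The probability is exactly $q^{-2}$.
- On $(12)$ or $(34)$, a singlet is an empty wire, and the first line is occupied. By (P3), the probe leaves the last occupied line it has met empty with probability at most $cq^{-2}$. By (P1), crossing empty lines afterwards cannot empty it.

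Split $(\mathbb C^q)^{\otimes4}$ into seven invariant subspaces $\mathcal V_\mu$, labelled by their singlets. Two are spanned by $\alpha$ and by $\beta$. Four have one singlet and a traceless operator on the other pair. The last, $\mathcal V_\emptyset$, is the orthogonal complement of these six. Distinct subspaces have overlaps at most $1/q$.

The first six subspaces are irreducible. For $q\ge4$, $\mathcal V_\emptyset$ is the sum of four inequivalent irreducible representations. Their dimensions are $q^2(q\mp1)(q\pm3)/4$ and, twice, $(q^2-1)(q^2-4)/4$. Let $\theta_\mu$ be the state with singlets on the pairs in $\mu$ and all other factors maximally mixed. By Schur's lemma, averaging a unit vector of $\mathcal V_\mu$ over rotations gives a state bounded by $C\theta_\mu$. The same holds for two independently rotated legs entangled with other systems.

Write $\xi=\sum_{\mu,\mu'}\xi_{\mu\mu'}$, with $\mu$ labelling the probe and $\mu'$ the last line. Near orthogonality and the singlet estimates give $\|\xi_{\mu\mu'}\|\le C$ in general, and
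$$\mathbb E\|\xi_{\mu\mu'}\|^2\le Cq^{-2}\qquad(\mu\ne\emptyset).$$
The last line is traceless, so it is orthogonal to $\beta$. This gives $\|\xi_{\mu\beta}\|^2=q^{-2}\|\xi_{\mu\alpha}\|^2$.

Apply the Cauchy–Schwarz inequality to the 49 terms, and average the last two rotations. The mean probability of leaving in $\beta$ is at most
$$C\sum_{\mu,\mu'}\mathbb E\|\xi_{\mu\mu'}\|^2\,P_{\mu\mu'},$$
where $P_{\mu\mu'}$ is that probability for the input $\theta_\mu\otimes\theta_{\mu'}$. Every term is $O(q^{-4})$:

- If $\mu=\emptyset$, the probe leaves maximally mixed, so $P_{\mu\mu'}=q^{-4}$.
- If $\mu\ne\emptyset$ and $\mu'\ne\beta$, then $\theta_{\mu'}$ is maximally mixed on $(13)$ or on $(24)$. By perfectness, so is the outgoing probe. Hence $P_{\mu\mu'}\le q^{-2}$, and the mean squared norm supplies another $Cq^{-2}$.
- If $\mu\ne\emptyset$ and $\mu'=\beta$, the mean squared norm is already at most $Cq^{-4}$.

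This proves (7.4), with $\kappa$ independent of $q$ and of the number of lines.

## References

[1] S. Dutta and T. Faulkner, arXiv:1905.00577.

[2] C. Akers and P. Rath, arXiv:1911.07852; P. Hayden, O. Parrikar and J. Sorce, arXiv:2107.00009.

[3] V. Balasubramanian, M. J. Kang, C. Murdia and S. F. Ross, arXiv:2411.03422.

[4] V. Balasubramanian, H. Jiang and S. F. Ross, *Time Evolution of Multi-Party Entanglement Signals*, arXiv:2511.16729.

[5] A. Nahum, J. Ruhman, S. Vijay and J. Haah, arXiv:1608.06950; C. Jonay, D. A. Huse and A. Nahum, arXiv:1803.00089; M. Mezei, arXiv:1803.10244.

[6] H. Jiang, M. Mezei and J. Virrueta, arXiv:2411.16542.

[7] J. Kudler-Flam, Y. Kusuki and S. Ryu, arXiv:2001.05501.

[8] Z. Zhou, R. Zhang and Y.-X. Zhang, arXiv:2607.08615; P. Gaudin and C. Berthière, arXiv:2611.30795.

[9] X.-X. Ju, Y.-W. Sun, Y. Zhao and H.-R. Zhou, arXiv:2608.09304; T. Anegawa, A. Miyata, S. Suzuki and K. Tamaoka, arXiv:2612.38483.

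[10] C. Akers, T. Faulkner, S. Lin and P. Rath, *Reflected Entropy in Random Tensor Networks IV: The Final Summit*, arXiv:2612.27376.

[11] C. Jonay, V. Khemani and M. Ippoliti, arXiv:2106.07686.

[12] M. A. Rampp, S. A. Rather and P. W. Claeys, arXiv:2312.12509; G. M. Sommers, S. Gopalakrishnan, M. J. Gullans and D. A. Huse, arXiv:2404.02975.

[13] A. Foligno and B. Bertini, arXiv:2208.00030; G. Arora, M. Headrick, A. Lawrence, M. Sasieta, B. Swingle and C. Wolfe, arXiv:2605.23670.

[14] W. Helwig and W. Cui, arXiv:1306.2536.

[15] A. Nahum, S. Vijay and J. Haah, arXiv:1705.08975.

[16] T. Zhou and A. Nahum, arXiv:1804.09737.

[17] B. Collins and P. Śniady, arXiv:math-ph/0402073.

[18] B. Bertini, P. Kos and T. Prosen, arXiv:1812.05090; L. Piroli, B. Bertini, J. I. Cirac and T. Prosen, arXiv:1911.11175.

[19] B. Bertini, K. Klobas and T.-C. Lu, arXiv:2203.17254.

[20] B. Bertini, P. Kos and T. Prosen, arXiv:1909.07407.

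[21] C. Akers, T. Faulkner, S. Lin and P. Rath, arXiv:2112.09122.

[22] S. Y. Looi and R. B. Griffiths, arXiv:1107.1761.
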